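# A short proof of the Pereiro–Sgobbi theorem on the BNS invariants of torus and Klein bottle pure braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereiro and Sgobbi computed the Bieri–Neumann–Strebel invariant of the pure braid groups of the torus and the Klein bottle. We give a short proof directly from the definition. It treats both surfaces and all numbers of strands at once, and it uses no presentation of the braid group and no induction.

## 1. Introduction

Let $G$ be a finitely generated group, and let $\Gamma$ be its Cayley graph for a finite generating set, with edges $\{g,gs\}$. A *character* of $G$ is a homomorphism $\chi\colon G\to\mathbb R$. The nonzero characters modulo positive scalars form a sphere $S(G)$. Let $\Gamma_\chi$ be the full subgraph of $\Gamma$ on $\{g:\chi(g)\ge 0\}$. The Bieri–Neumann–Strebel (BNS) invariant is
$$\Sigma^1(G)=\{[\chi]\in S(G):\Gamma_\chi\text{ is connected}\}.$$
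It does not depend on the finite generating set [BNS, S].

Throughout, $M=\mathbb R^2/\langle a,b\rangle$, where
$$a(x,y)=(x+1,y),\qquad b(x,y)=(\varepsilon x,y+1).$$
This is the torus $\mathbb T$ if $\varepsilon=1$ and the Klein bottle $\mathbb K$ if $\varepsilon=-1$. A class $\xi\in H^1(M;\mathbb R)$ is determined by $\xi(a)$ and $\xi(b)$. These values are arbitrary, except that $\xi(a)=0$ on $\mathbb K$.

Fix $n\geq2$. Let $X\subset M^n$ be the space of configurations $z=(z_1,\dots,z_n)$ of distinct points. The pure braid group $P_n(M)=\pi_1(X)$ is finitely generated [FN]. Its characters are the elements of $H^1(X;\mathbb R)$, so we may evaluate them on free loops and choose the base point as we like. Every character has a unique expression
$$\chi(\gamma_1,\dots,\gamma_n)=\chi_1(\gamma_1)+\dots+\chi_n(\gamma_n),\qquad \chi_i\in H^1(M;\mathbb R),\tag{1}$$
where $\gamma_1,\dots,\gamma_n$ are the coordinates of a loop in $X$. This known fact is reproved in Section 4.

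Call $\chi$ *exceptional* if there are $i\ne j$ with $\chi_i=-\chi_j\neq0$ and $\chi_k=0$ for all $k\ne i,j$.

**Theorem** (Pereiro–Sgobbi [PS, Theorem 1.3]). *Let $M$ be $\mathbb T$ or $\mathbb K$, let $n\ge2$, and let $\chi$ be a nonzero character of $P_n(M)$. Then $[\chi]\notin\Sigma^1(P_n(M))$ if and only if $\chi$ is exceptional.*

*Thus the complement of $\Sigma^1$ consists of $\binom n2$ pairwise disjoint circles in $S(P_n(\mathbb T))\cong\mathbb S^{2n-1}$, and of $2\binom n2$ points in $S(P_n(\mathbb K))\cong\mathbb S^{n-1}$.*

In [PS], the braids $a_i$ and $b_i$ move the $i$-th point around $a$ and $b$, so $\chi(a_i)=\chi_i(a)$ and $\chi(b_i)=\chi_i(b)$. The exceptional classes are therefore exactly those denoted there by $[\chi_{i,j,p,q}]$ for $\mathbb T$ and by $[\chi_{i,j}]$ for $\mathbb K$.

### Previous work

The proof in [PS] starts from a presentation with eight families of relations and derives sixteen more. It treats $P_2(\mathbb T)$, $P_3(\mathbb T)$, $P_4(\mathbb T)$ and $P_2(\mathbb K)$ separately, using explicit semidirect product decompositions. It then constructs paths in the Cayley graph in an induction on $n$ with six cases. I know of no other proof of the full theorem.

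For the torus there is also an approach through complex geometry. Liu [L] recently showed that, for a smooth quasi-projective variety, the complement of $\Sigma^1$ consists of the classes pulled back along fibrations over hyperbolic orbifold curves. (An earlier argument of Rogov [R] is discussed in [L].) This reduces the torus case to classifying such fibrations of the configuration space of an elliptic curve. For fibrations over curves of general type, see [D, BMPP]. This approach rests on a substantial Lefschetz-type theorem, and it does not apply directly to the Klein bottle, whose configuration spaces are non-orientable.

### What is new

The contribution of this note is the proof, in Section 2, that every non-exceptional class lies in $\Sigma^1$. This is the hard direction in [PS].

The idea is as follows. The circle acts on $M$, and a point of a configuration that is alone on its orbit can be rotated while the others stay fixed. Any two such rotations commute. During a generic braid, at most one pair of points shares an orbit at any moment, so among any three points one can always be rotated. This produces a chain of commuting elements from a rotation to its conjugate by the braid, and such chains make $\Gamma_\chi$ connected.

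The chain criterion (Lemma 1) is a variant of the "connected and dominating" criterion of Meier–VanWyk [MV] and Koban–McCammond–Meier [KMM, Lemma 1.9]. The variant has the advantage that one does not need to know generators of the group. The easy case of a central element is handled as in [PS]. Lemmas 3 and 5 are known, and we include their proofs. Apart from the two facts cited above to make sense of $\Sigma^1(P_n(M))$, we use only elementary topology: fundamental groups, covering spaces and general position.

## 2. Non-exceptional classes lie in $\Sigma^1$

A *$\chi$-chain* is a finite sequence of group elements, none in $\ker\chi$, in which consecutive terms commute.

**Lemma 1.** *Let $\chi$ be a character of a finitely generated group $G$, and let $\chi(t)\neq0$. Suppose that for every $g\in G$ there is a $\chi$-chain from $t$ to $gtg^{-1}$. Then $[\chi]\in\Sigma^1(G)$.*

*Proof.* Replacing elements by their inverses, we may assume that $\chi$ is positive on $t$ and on every term of every chain. Include $t$ in the generating set. Write $g\sim h$ if $g$ and $h$ are joined by a path in $\Gamma_\chi$. We have:

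* (a) $g\sim gt^k$ whenever $\chi(g)\ge0$ and $k\ge0$.
* (b) For each $u\in G$ there is a constant $c_u$ such that $g\sim gu$ whenever $\chi(g)\ge c_u$. To see this, follow a fixed word for $u$ starting at $g$.

If $u$ and $v$ commute and $\chi(u),\chi(v)>0$, then repeated use of (b) gives
$$u^k\sim u^kv^k=v^ku^k\sim v^k\qquad\text{for all large }k.$$
Now let $\chi(g)\geq0$, and apply this along a chain from $t$ to $gtg^{-1}$. Together with (a) and (b), it gives, for large $k$,
$$1\sim t^k\sim gt^kg^{-1}\sim gt^k\sim g.$$
Hence $\Gamma_\chi$ is connected. ∎

**Proposition 2.** *If $\chi\ne0$ is not exceptional, then $[\chi]\in\Sigma^1(P_n(M))$.*

*Proof.* The hypothesis means that $\sum_i\chi_i\ne0$, or that at least three of the $\chi_i$ are nonzero.

We may assume that each nonzero class among $\chi_1,\dots,\chi_n,\sum_i\chi_i$ is nonzero on $b$. For $\mathbb K$ this is automatic. For $\mathbb T$, choose a primitive vector of $\mathbb Z^2$ outside the finitely many lines on which these nonzero classes vanish, and change coordinates by $GL_2(\mathbb Z)$ so that this vector is $b$.

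Vertical translations commute with $a$ and $b$, and $b^2$ is translation by $(0,2)$. So the circle $\mathbb R/2\mathbb Z$ acts on $M$ by
$$\theta\cdot(x,y)=(x,y+\theta).$$
To *rotate* a point means to move it by this action as $\theta$ runs from $0$ to $2$. The resulting loop is freely homotopic to $b^2$.

**Case 1: $\sum_i\chi_i\ne0$.** Let $t$ be the braid that rotates all $n$ points simultaneously. Then $\chi(t)=2\sum_i\chi_i(b)\ne0$. For any based loop $\gamma$ in $X$, the map of a torus $(\theta,s)\mapsto\theta\cdot\gamma(s)$ shows that $t$ commutes with $[\gamma]$. So $t$ is central, and Lemma 1 applies with one-term chains.

**Case 2: three of the $\chi_i$ are nonzero,** say $\chi_1,\chi_2,\chi_3$. For $i=1,2,3$, consider the open set
$$U_i=\{z\in X:\text{the orbit of }z_i\text{ contains no }z_j\text{ with }j\neq i\}.$$
For $z\in U_i$, let $\rho_i(z)$ be the loop in $X$, based at $z$, that rotates $z_i$ and fixes the other points. It depends continuously on $z$, and
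$$\chi(\rho_i(z))=2\chi_i(b)\ne0.$$
If $z\in U_i\cap U_j$ with $i\ne j$, then $\rho_i(z)$ and $\rho_j(z)$ commute in $\pi_1(X,z)$, because $z_i$ and $z_j$ can move independently on their disjoint orbits.

Use coordinates $(x_i,y_i)$ for $z_i$, and choose a base point $z^0$ with $0<x_1<\dots<x_n<\frac12$. Then no $x_i\pm x_j$ with $i\ne j$ is an integer, so $z^0\in U_1$. Put $t=[\rho_1(z^0)]$.

*Claim: every $g\in\pi_1(X,z^0)$ is represented by a loop in $U=U_1\cup U_2\cup U_3$.*

If $z\in X\setminus U$, each of $z_1,z_2,z_3$ shares its orbit with another point of the configuration. One pair cannot contain three indices, so there are two different pairs $\{i,j\}\ne\{k,l\}$ such that, for suitable signs,
$$x_i\pm x_j\in\mathbb Z\qquad\text{and}\qquad x_k\pm x_l\in\mathbb Z.$$
These two linear forms involve different sets of variables, so they are independent. All such conditions together define a locally finite union $Z$ of codimension-two affine subspaces in the universal cover $\mathbb R^{2n}$ of $M^n$. Lift a loop representing $g$ to $\mathbb R^{2n}$. Its endpoints lie outside $Z$, so an arbitrarily small perturbation fixing the endpoints makes it miss $Z$. Since $X$ is open in $M^n$, the perturbed loop still represents $g$. This proves the claim.

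Now let $\gamma\colon[0,1]\to U$ represent $g$. Whenever $\gamma(s)\in U_i$, define $t_i(s)\in\pi_1(X,z^0)$ by following $\gamma$ up to time $s$, performing $\rho_i(\gamma(s))$, and returning backwards along $\gamma$. The properties of $\rho_i$ give the following:

* $t_i(s)$ is constant on any interval that $\gamma$ maps into $U_i$;
* $\chi(t_i(s))\ne0$;
* $t_i(s)$ and $t_j(s)$ commute whenever both are defined.

By compactness, there is a subdivision $0=s_0<\dots<s_m=1$ such that $\gamma$ maps each $[s_{r-1},s_r]$ into some $U_{i_r}$. Let $u_r$ be the constant value of $t_{i_r}$ on that interval. Then
$$t=t_1(0),\quad u_1,\quad\dots,\quad u_m,\quad t_1(1)=gtg^{-1}$$
is a $\chi$-chain, since consecutive terms are defined at a common time $s_r$. Lemma 1 completes the proof. ∎

## 3. Exceptional classes do not lie in $\Sigma^1$

The next lemma combines standard facts about free groups, quotients and finite-index subgroups [S, A2.1a, B1.8, B1.11]. Here is a direct proof.

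**Lemma 3.** *Let $\chi\neq0$ be a character of a finitely generated group $G$. Let $H\le G$ have finite index, and let $\phi\colon H\to F$ be an epimorphism onto a free group of rank two. If $\chi|_H=\psi\circ\phi$ for a character $\psi$ of $F$, then $[\chi]\notin\Sigma^1(G)$.*

*Proof.* Since $H$ has finite index, $\psi\ne0$. Choose a basis $u,v$ of $F$ with $\psi(u)>0$ and $\psi(v)\ge0$. Choose representatives $r$ for the cosets $Hr$, including $r=1$, and extend $\phi$ to a map $\Phi\colon G\to F$ by $\Phi(hr)=\phi(h)$.

The map $\Phi$ is $H$-equivariant, and $H$ has finitely many orbits of vertices and edges in $\Gamma$. Hence $\psi\circ\Phi-\chi$ is bounded, and $\Phi$ sends adjacent vertices to vertices at bounded distance in the Cayley tree of $F$. So there is a constant $C\geq0$ such that any path in $\Gamma_\chi$ from $1$ to an element $h\in H$ yields a path in the tree from $1$ to $\phi(h)$ along which $\psi\ge-C$.

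Choose $k$ with $k\psi(u)>C$, and choose $h\in H$ with $\phi(h)=u^{-k}vu^k$. Then $\chi(h)=\psi(v)\ge0$, so $h$ is a vertex of $\Gamma_\chi$. But every path in the tree from $1$ to $\phi(h)$ passes through $u^{-k}$, where $\psi<-C$. So $h$ is not joined to $1$ in $\Gamma_\chi$. ∎

**Proposition 4.** *If $\chi$ is exceptional, then $[\chi]\notin\Sigma^1(P_n(M))$.*

*Proof.* Let $\chi_i=-\chi_j=\xi$ be the nonzero components of $\chi$. The torus $T=\mathbb R^2/\langle a,b^2\rangle$ is an abelian group and a double cover of $M$. Let $\widetilde X\subset T^n$ be the preimage of $X$. It is a finite cover of $X$, so $H=\pi_1(\widetilde X)$ has finite index in $P_n(M)$. Consider the difference map
$$d\colon\widetilde X\to T\setminus\{0\},\qquad d(z)=z_i-z_j.$$

The group $F=\pi_1(T\setminus\{0\})$ is free of rank two, and $d_*\colon H\to F$ is onto. Indeed, fix all coordinates except $z_i$ at their base positions. The map $d$ identifies this slice of $\widetilde X$ with the complement of a finite set in $T\setminus\{0\}$, and any based loop in $T\setminus\{0\}$ can be pushed off that finite set.

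For a loop $\gamma=(\gamma_1,\dots,\gamma_n)$ in $\widetilde X$, the class of $d\circ\gamma$ in $H_1(T)$ is $[\gamma_i]-[\gamma_j]$. By (1), $\chi|_H=\psi\circ d_*$, where $\psi$ is the pullback of $\xi$ to $T\setminus\{0\}$. Now apply Lemma 3. ∎

## 4. The character sphere

It remains to justify (1), which is known (see [PS, Section 3]), and to describe the set of exceptional classes.

**Lemma 5.** *Every character of $P_n(M)$ has a unique expression of the form (1).*

*Proof.* The space $X$ is the complement in $M^n$ of the codimension-two submanifolds $D_{ij}=\{z_i=z_j\}$. By general position, $\pi_1(X)\to\pi_1(M)^n$ is onto, and its kernel is normally generated by meridians. A meridian is the boundary of a small disc transverse to some $D_{ij}$ at a point lying on no other diagonal. Such points of $D_{ij}$ form a copy of the connected configuration space of $n-1$ points. So all meridians of $D_{ij}$ are freely homotopic up to orientation, and it suffices to show that one of them is null-homologous in $X$.

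The two coordinate axes project to simple closed curves $\alpha,\beta\subset M$ that meet exactly once, transversally. Let $z_i$ range over $\alpha$ and $z_j$ over $\beta$, and fix the other points at distinct positions off $\alpha\cup\beta$. This gives a torus in $M^n$ that meets $D_{ij}$ transversally in one point and misses the other diagonals. Removing a small disc around that point shows that a meridian of $D_{ij}$ bounds an orientable surface in $X$. ∎

**Proof of the Theorem.** Propositions 2 and 4 show that the complement of $\Sigma^1(P_n(M))$ is exactly the set of exceptional classes. By Lemma 5, the space of characters is $H^1(M;\mathbb R)^n$, so its sphere is $\mathbb S^{2n-1}$ for $\mathbb T$ and $\mathbb S^{n-1}$ for $\mathbb K$.

For each of the $\binom n2$ pairs $\{i,j\}$, the corresponding exceptional classes form the sphere of a linear subspace isomorphic to $H^1(M;\mathbb R)$. This sphere is a circle for $\mathbb T$ and two points for $\mathbb K$. Different pairs give disjoint sets, because an exceptional character determines its pair as $\{k:\chi_k\ne0\}$. ∎
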